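\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\newtheorem*{HC}{Hadwiger Conjecture}
\newtheorem*{LHC}{List Hadwiger Conjecture}
\newtheorem*{SP}{Steiner's Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{\bf Sharper Counterexamples to the\\ List Hadwiger Conjecture\thanks{MSC: 05C83, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $K_t$-minor-free graphs with choice number
\[
2t-\bigl(2\log\log t-\log\log\log t+2-2\log 2+o(1)\bigr)\frac{t}{\log t},
\]
improving the lower-order terms of the best known lower bound. We also prove that all of these terms are optimal among clique-sums of graphs with independence number at most two, a class that contains the previous record constructions.
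\end{abstract}

\section{Introduction}

The study of colourings of graphs with an excluded complete minor starts from the following statement, proposed by Hadwiger~\cite{Had} in 1943.

\begin{HC}
A graph with no $K_t$ minor has chromatic number less than $t$.
\end{HC}

This is true for $t\le 6$ (see \cite{RST}), but OpenAI~\cite{OAI1} recently found counterexamples with $t$ large. Its analogue for list colouring\footnote{Suppose each vertex $v$ of a graph has a set $L(v)$ of colours. An \emph{$L$-colouring} is a proper colouring in which each $v$ gets a colour from $L(v)$. The graph is \emph{$k$-choosable} if such a colouring exists whenever all lists have size at least $k$, and its \emph{choice number} is the least such $k$. Logarithms are natural, and asymptotic notation refers to $t\to\infty$.} was refuted much earlier.

\begin{LHC}
A graph with no $K_t$ minor has choice number at most $t$.
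\end{LHC}

Let $f(t)$ be the largest choice number of a $K_t$-minor-free graph. Bar\'at, Joret and Wood~\cite{BJW} showed that $f(3t+2)>4t$, and Steiner~\cite{Ste} combined their method with a random construction to get $f(t)\ge(2-o(1))t$. In the other direction, OpenAI~\cite{OAI2} proved that $f(t)=O(t)$; see \cite{GX1} for a shorter proof and \cite{PW} for an explicit constant. The following question is from~\cite{Ste}.

\begin{SP}
Is $f(t)\le 2t$ for every $t$?
\end{SP}

The strongest lower bound that we know of is implicit in the work of Gu and Xu on defective list colouring. Lemmas~2.2 and~2.4 of~\cite{GX2}, which refine Steiner's construction, give
\begin{equation}\label{eq:old}
f(t)\ge 2t-\bigl(2\log\log t+4+o(1)\bigr)\frac{t}{\log t}.
\end{equation}

Let $\PP$ be the smallest class that contains all graphs with independence number at most $2$ and is closed under pasting on cliques.\footnote{A graph $G_1\cup G_2$ is a \emph{pasting} of $G_1$ and $G_2$ if $V(G_1)\cap V(G_2)$ is a (possibly empty) clique in both graphs.} The graphs behind all three lower bounds belong to $\PP$, as do the counterexamples in~\cite{OAI1}. We improve \eqref{eq:old}, and show that the new bound is the limit of what $\PP$ can provide. Define
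\[
g(t):=2t-\bigl(2\log\log t-\log\log\log t+2-2\log 2\bigr)\frac{t}{\log t}.
\]

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and all sufficiently large $t$, some $K_t$-minor-free graph in $\PP$ has choice number at least $g(t)-\eps t/\log t$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $t\ge2$, and let $G\in\PP$ be $K_t$-minor-free. Then
\begin{enumerate}
\item[\textup{(a)}] $G$ is $(2t-2)$-choosable;
\item[\textup{(b)}] if $t$ is sufficiently large in terms of $\eps>0$, then $G$ has choice number at most $g(t)+\eps t/\log t$.
\end{enumerate}
\end{theorem}

The gain over \eqref{eq:old} has order $t\log\log\log t/\log t$, so the first two terms are unchanged. Theorem~\ref{thm:upper} solves Steiner's Problem for $\PP$. We do not solve it for arbitrary graphs.

The new term has the following source. The graphs pasted in \cite{Ste,GX2} consist of two cliques $A$ and $B$, with each edge between them omitted with the same probability. However, the list size depends only on the degrees of the vertices in $B$. We therefore concentrate most of the omitted edges on a small part of $A$, with exponentially decaying probabilities.

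\section{Proof of Theorem~\ref{thm:lower}}

From now on, write $\Lambda:=\log t$ and $\ell:=\log\log t$.

The first lemma is the pasting argument of Bar\'at, Joret and Wood~\cite{BJW}, in the form used by Steiner~\cite{Ste}. It relies on the standard fact that a pasting of two $K_t$-minor-free graphs is $K_t$-minor-free (see~\cite{BJW}).

\begin{lemma}\label{lem:paste}
Let $H$ be a $K_t$-minor-free graph whose vertex set is partitioned into non-empty cliques $A$ and $B$. Suppose that each vertex of $B$ has at most $d$ non-neighbours in $A$. Then some $K_t$-minor-free graph in $\PP$ has choice number at least $|A|+|B|-d$.
\end{lemma}

\begin{proof}
Let $C$ be a set of $|A|+|B|-1$ colours. Take a copy $H_c$ of $H$ for each map $c\colon A\to C$, and paste these copies on $A$. The resulting graph is $K_t$-minor-free and lies in $\PP$. Give each vertex of $A$ the list $C$. Give each vertex $z$ of $H_c-A$ the list
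\[
C\setminus\{c(v):v\in A\text{ is not adjacent to }z\}.
\]
All lists have size at least $|A|+|B|-1-d$. Suppose there is a colouring from these lists, and let $c$ be its restriction to $A$. As $H_c$ has more than $|C|$ vertices, two of them share a colour. They are non-adjacent, so one is some $v\in A$ and the other is some $z\notin A$. But $c(v)$ is not in the list of $z$.
\end{proof}

Put $\beta:=\ell-\log2$ and $\gamma:=\beta-\log\ell$. Thus
\[
e^{-\beta}=\frac2\Lambda,\qquad e^{-\gamma}=\frac{2\ell}\Lambda,\qquad g(t)=2t-(\beta+\gamma+2)\frac t\Lambda .
\]

\begin{lemma}\label{lem:random}
Fix $\eps>0$. For all sufficiently large $t$, there is a $K_t$-minor-free graph whose vertex set is partitioned into cliques $A$ and $B$ with
\[
|A|=\lfloor t-(\gamma+\eps)t/\Lambda\rfloor,\qquad |B|=\lfloor t-(\beta+\eps)t/\Lambda\rfloor,
\]
such that each vertex of $B$ has at most $(2+\eps)t/\Lambda$ non-neighbours in $A$.
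\end{lemma}

\begin{proof}
Write $A=\{v_1,\dots,v_{|A|}\}$, and fix a set $B_1\subseteq B$ of size $\lceil 2t(\log\ell)/\ell\rceil$. Define
\[
\lambda_i:=\min\Bigl\{\frac{\gamma t}{t-i},\ \beta+\log\ell\Bigr\},\qquad
w(v_i,z)=w(z,v_i):=\begin{cases}\beta&\text{if }z\in B_1,\\ \lambda_i&\text{if }z\in B\setminus B_1.\end{cases}
\]
Note that $\gamma\le\lambda_1\le\lambda_2\le\cdots$. Obtain $H$ from the complete graph on $A\cup B$ by deleting each edge $vz$ between $A$ and $B$ independently with probability $e^{-w(v,z)}$.

The expected number of non-neighbours of a vertex in $B_1$ is at most $2t/\Lambda$. Since $t/(t-i)\ge1+i/t$, for a vertex in $B\setminus B_1$ it is
\[
\sum_i e^{-\lambda_i}\le\sum_{i\ge1}e^{-\gamma(1+i/t)}+\frac{te^{-\beta}}{\ell}
\le\frac{te^{-\gamma}}{\gamma}+\frac{2t}{\ell\Lambda}=(2+o(1))\frac t\Lambda .
\]
By Hoeffding's inequality and a union bound, the degree condition holds with probability $1-o(1)$.

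Let $m:=\lceil t/\Lambda^2\rceil$ and $T:=\Lambda-6\ell$. The following also holds with probability $1-o(1)$.
\begin{itemize}
\item[$(*)$] Let $S$ be a set of $m$ vertices in one of $A,B$, and let $Y_1,\dots,Y_m$ be disjoint non-empty subsets of the other. If $\sum_{z\in Y_j}w(x,z)\le T$ for all $x\in S$ and all $j$, then some $x\in S$ has no neighbour in some $Y_j$.
\end{itemize}
Indeed, for a fixed choice of these sets, the $m^2$ events ``$x$ has no neighbour in $Y_j$'' are independent, and each has probability at least $e^{-T}=\Lambda^6/t$. The probability that none occurs is thus at most $\exp(-t\Lambda^2)$. There are at most $2\cdot2^t(m+1)^t\le\exp(2t\Lambda)$ choices, so a union bound applies.

Fix an outcome $H$ satisfying $(*)$ and the degree condition. Suppose that $H$ has a $K_t$ minor, and fix its branch sets. Call a vertex \emph{single} if it forms a branch set by itself.

\medskip\noindent\emph{Claim.} Let $\{P,Q\}=\{A,B\}$, let $0\le\lambda\le2\ell$, and let $0\le i\le t$. Suppose that
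\begin{enumerate}
\item[(i)] at least $i-m$ vertices of $P$ are not single, and
\item[(ii)] there is a set $S$ of $m$ single vertices in $P$ such that $w(x,z)\le w'(z)$ for all $x\in S$ and $z\in Q$, where $w'(z):=\lambda+\log\ell$ if $z\in B_1$, and $w'(z):=\lambda$ otherwise.
\end{enumerate}
Then $t\le|P|+\lambda(t-i)/\Lambda+o(t/\Lambda)$.

\medskip
To prove the claim, let $M$ be the number of branch sets meeting both $P$ and $Q$, and let $D:=\max\{0,i-M\}$. The branch sets contained in $Q$ cover at most $t-M\le t-i+D$ vertices. By $(*)$, fewer than $m$ of them have total $w'$-weight at most $T$. Hence their number is at most
\begin{equation}\label{eq:inQ}
m+\frac{\lambda(t-i+D)+|B_1|\log\ell}{T}.
\end{equation}
Suppose that $P$ has $\sigma$ single vertices. Then $\sigma+M\le|P|$, and (i) gives $\sigma+M\le|P|+m-(i-M)$. So $\sigma+M\le|P|+m-D$, and the number of branch sets meeting $P$ is at most
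\begin{equation}\label{eq:meetP}
\sigma+M+\tfrac12(|P|-\sigma-M)\le|P|+m-\tfrac12D.
\end{equation}
Add \eqref{eq:inQ} and \eqref{eq:meetP}. The terms involving $D$ have non-positive sum, since $\lambda/T\le\frac12$. Moreover $m=o(t/\Lambda)$, $|B_1|\log\ell=o(t)$, and $\lambda/T=\lambda/\Lambda+O(\ell^2/\Lambda^2)$. The claim follows.

\medskip
There are at least $2t-|A|-|B|\ge3m$ single vertices, so one of three cases occurs.

First suppose that $A$ has at least $m$ single vertices. Let $S$ consist of the $m$ with the smallest indices, and let $v_i$ be the last of these. The claim applies with $P=A$ and $\lambda=\lambda_i$, because $\beta\le\lambda_i+\log\ell$. As $\lambda_i(t-i)\le\gamma t$, we get $t\le|A|+(\gamma+o(1))t/\Lambda$.

Next suppose that $B_1$ has at least $m$ single vertices. Apply the claim with $P=B$, $S\subseteq B_1$, $\lambda=\beta$ and $i=0$. We get $t\le|B|+(\beta+o(1))t/\Lambda$.

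Otherwise $B_1$ has fewer than $m$ single vertices and $B\setminus B_1$ has at least $m$. Apply the claim with $P=B$, $\lambda=\beta+\log\ell$ and $i=|B_1|$. Here
\[
\lambda(t-i)\le(\beta+\log\ell)\Bigl(1-\frac{2\log\ell}{\ell}\Bigr)t\le\beta t,
\]
and again $t\le|B|+(\beta+o(1))t/\Lambda$.

For large $t$, each case contradicts the choice of $|A|$ and $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:paste} and~\ref{lem:random} give a $K_t$-minor-free graph in $\PP$ with choice number at least
\[
2t-(\beta+\gamma+2+3\eps)\frac t\Lambda-2=g(t)-\frac{3\eps t}\Lambda-2 .
\]
Replacing $\eps$ by $\eps/4$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We show that any obstruction to colouring from lists of size close to $2t$ contains two large cliques with few non-edges between them. We then build two complete minors, one around each clique.

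The following inequality is due to Kawarabayashi, Plummer and Toft~\cite{KPT}; we include the short proof. As usual, $\omega(H)$ is the clique number of $H$.

\begin{lemma}\label{lem:order}
If $H$ is $K_t$-minor-free and has independence number at most $2$, then $|V(H)|+\omega(H)\le3(t-1)$.
\end{lemma}

\begin{proof}
Let $K$ be a clique of size $\omega:=\omega(H)$. Take a maximal family of disjoint induced three-vertex paths in $H-K$, say $q$ of them. Every vertex outside such a path is adjacent to one of its ends, so $\omega+q\le t-1$. The set $R$ of remaining vertices of $H-K$ is either a clique, or the union of two cliques with no edges between them. In the latter case each vertex of $K$ is complete to one of these two cliques, so $|K|+|R|\le2\omega$. In both cases $|R|\le\omega$. Hence $|V(H)|+\omega\le3\omega+3q\le3(t-1)$.
\end{proof}

The next lemma supplies the additional branch sets in both minors.

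\begin{lemma}\label{lem:split}
Let $P$ and $Q$ be disjoint sets of at most $t$ vertices each in a graph, and let $1\le\lambda\le4\ell$. Suppose that each vertex of $Q$ has at most $e^{-\lambda}|P|$ non-neighbours in $P$. Then $P$ has at least $\lambda|P|/\Lambda-o(t/\Lambda)$ disjoint non-empty subsets, each containing a neighbour of every vertex of $Q$.
\end{lemma}

\begin{proof}
Let $r:=\lceil(\Lambda+\ell)/\lambda\rceil\le(\Lambda+5\ell)/\lambda$. Choose $\lfloor|P|/r\rfloor$ disjoint $r$-subsets of $P$ uniformly at random. A given one fails to have the required property with probability at most $te^{-\lambda r}\le1/\Lambda$. So in some outcome the number of suitable subsets is at least
\[
\Bigl(1-\frac1\Lambda\Bigr)\Bigl\lfloor\frac{|P|}r\Bigr\rfloor\ge\frac{\lambda|P|}{\Lambda}-O\Bigl(\frac{t\ell^2}{\Lambda^2}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
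For (a), let $k:=2t-2$. For (b), let $k:=\lfloor g(t)+2\eps t/\Lambda\rfloor$, which suffices since $\eps$ is arbitrary. In both cases $2k\ge3(t-1)$.

We prove that, for lists of size $k$, every list colouring of a (possibly empty) clique extends to the whole graph. This property is preserved by pasting. Indeed, the clique lies in one of the two pasted graphs, so we can extend the colouring to that graph, and then from the common clique to the other. It is therefore enough to consider a $K_t$-minor-free graph $H$ with independence number at most $2$.

Suppose that a colouring of a clique $A$ does not extend to $H$, and choose such an example with $n:=|V(H)|$ minimum. Then every vertex outside $A$ has degree at least $k$. Let $a:=|A|$, and let $d_A(v)$ be the number of neighbours of $v$ in $A$.

\medskip\noindent\emph{A second clique.}
We use the argument by which Erd\H os, Rubin and Taylor~\cite{ERT} coloured complete multipartite graphs with parts of size two. Remove from the list of each vertex outside $A$ the colours of its neighbours in $A$. While two non-adjacent uncoloured vertices have a common colour in their lists, give both of them that colour and remove it from all lists. Say that $s$ pairs are coloured in this way.

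Each uncoloured vertex $v$ retains at least $k-d_A(v)-s$ colours. The remaining lists have no system of distinct representatives. By Hall's theorem, there is a set $X$ of $x$ uncoloured vertices whose lists together contain fewer than $x$ colours. Clearly $a+x+2s\le n$.

If two vertices of $X$ were non-adjacent, then their lists would be disjoint, giving $2(k-a-s)<x$. By Lemma~\ref{lem:order} this would imply $2k<n+a\le3(t-1)$, which is false. So $X$ is a clique, and
\begin{equation}\label{eq:hall}
k<x+s+d_A(v)\qquad\text{for every }v\in X.
\end{equation}
Using Lemma~\ref{lem:order} again,
\begin{equation}\label{eq:min}
2k<2x+2s+2a\le n+a+x\le3(t-1)+\min\{a,x\}.
\end{equation}
Since $a,x\le t-1$, this is impossible for $k=2t-2$, and (a) is proved.

\medskip\noindent\emph{Removing exceptional vertices.}
We turn to (b). Put $y:=t\ell/\Lambda$, so that $k\ge2t-3y$. By \eqref{eq:min} we have $a,x\ge t-6y$. Lemma~\ref{lem:order} then gives $n\le2t+6y$. It follows that $s\le9y$, and that every vertex outside $A$ has at most $n-k\le9y$ non-neighbours. In particular, at most $18y$ vertices of $A$ have fewer than $x/2$ neighbours in $X$.

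Let $A_0$ be the set of vertices in $A$ with fewer than $t/\ell^4$ neighbours in $X$. Let $X_0$ be the set of vertices in $X$ with more than $y/\ell^2$ neighbours in $A_0$. Then $|A_0|\le18y$, and counting the edges between $A_0$ and $X$ gives $|X_0|\le18t/\ell^2$. Thus $A':=A\setminus A_0$ and $X':=X\setminus X_0$ both have size $t-O(t/\ell^2)$.

Choose $v\in X'$ with the most non-neighbours in $A'$, say $p_0t$ of them, and let $p:=\max\{p_0,\Lambda^{-3}\}$. Then $\Lambda^{-3}\le p\le9\ell/\Lambda$. Since $y/\ell^2=o(t/\Lambda)$, applying \eqref{eq:hall} to $v$ gives
\begin{equation}\label{eq:k}
k\le x+s+|A'|-pt+o(t/\Lambda).
\end{equation}

\medskip\noindent\emph{A minor around $X$.}
Greedily choose distinct vertices of $A'$: a neighbour of each vertex in $X_0$, and a common neighbour of each of the $s$ pairs. This is possible because we need $O(t/\ell^2)$ vertices and each has at least $|A'|-18y$ candidates. We obtain $|X_0|$ edges and $s$ induced three-vertex paths, all disjoint.

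Let $P$ be the rest of $A'$, so $|P|=t-O(t/\ell^2)$. Apply Lemma~\ref{lem:split} with $Q=X'$ and $\lambda=\log(|P|/(pt))=\log(1/p)-o(1)$. Take as branch sets the resulting subsets of $P$, the $|X_0|$ edges, the $s$ paths, and the individual vertices of $X'$. These sets are connected and pairwise adjacent, because $A$ and $X$ are cliques, each of the paths dominates $H$, and each chosen subset of $P$ dominates $X'$. Hence
\begin{equation}\label{eq:X}
x+s\le t-\bigl(\log(1/p)-o(1)\bigr)\frac t\Lambda .
\end{equation}

\medskip\noindent\emph{A minor around $A'$.}
Define $\mu$ by $\mu+\log\mu=\log(1/p)-\eps$. Then $\ell/2\le\mu\le3\ell$ and $e^{-\mu}/\mu=e^\eps p$. Order the vertices of $A'$ so that their numbers of non-neighbours in $X'$ are $d_0\ge d_1\ge\cdots$. These numbers sum to at most $pt^2$. On the other hand,
\[
\sum_{0\le j\le t/\ell^{3/4}}te^{-\mu(1+j/t)}\ge\frac{t^2e^{-\mu}}{\mu}\Bigl(1-e^{-\mu/\ell^{3/4}}\Bigr)=(e^\eps-o(1))\,pt^2 .
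\]
So there is an index $j$ such that $\theta:=j/t\le\ell^{-3/4}$ and $d_j\le te^{-\mu(1+\theta)}$.

Match the first $j$ vertices of $A'$ to distinct neighbours in $X$. This can be done greedily, starting with those that have fewer than $x/2$ neighbours in $X$. There are at most $18y$ of these, and each has at least $t/\ell^4>18y$ neighbours in $X$. All the others have at least $x/2>j$.

Now let $P$ and $Q$ be the sets of unmatched vertices in $X'$ and $A'$ respectively. Then $|P|\ge(1-\theta-O(\ell^{-2}))t$. Apply Lemma~\ref{lem:split} with $\lambda=\mu(1+\theta)-\log(t/|P|)$, noting that
\[
\lambda|P|/t\ge\mu(1-\theta^2)-o(1)=\mu-o(1).
\]
The resulting subsets of $P$, the $j$ matching edges, and the individual vertices of $Q$ are the branch sets of a complete minor. Hence
\begin{equation}\label{eq:A}
|A'|\le t-(\mu-o(1))\frac t\Lambda .
\end{equation}

\medskip\noindent\emph{Combining the bounds.}
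Put $z:=p\Lambda$, so $\log(1/p)=\ell-\log z$. Since $\mu\le\ell-\log z$, we have $\log\mu\le\log\ell-(\log z)/\ell$. By \eqref{eq:k}, \eqref{eq:X} and \eqref{eq:A},
\begin{align*}
\frac{(2t-k)\Lambda}{t}&\ge z+\log(1/p)+\mu-o(1)\\
&\ge2\ell-\log\ell+z-\Bigl(2-\frac1\ell\Bigr)\log z-\eps-o(1).
\end{align*}
For all $c,z>0$ we have $z-c\log z\ge c-c\log c$. Taking $c=2-1/\ell$, the right-hand side above is at least $2\ell-\log\ell+2-2\log2-\eps-o(1)$. Thus $k\le g(t)+(\eps+o(1))t/\Lambda$, which contradicts the choice of $k$ for large $t$.
\end{proof}

\section{Conclusion}

By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the largest choice number of a $K_t$-minor-free graph in $\PP$ is $g(t)+o(t/\log t)$. Any further gain of order $t/\log t$ in the lower bound on $f(t)$ must therefore come from graphs outside $\PP$. The successive lower bounds are as follows.

\begin{center}
\begin{tabular}{l|l}
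\hline
source & lower bound on $f(t)$\\
\hline
\cite{BJW} & $\frac43t-O(1)$\\
\cite{Ste} & $2t-o(t)$\\
implicit in \cite{GX2} & $2t-(2\log\log t+4+o(1))\,t/\log t$\\
Theorem~\ref{thm:lower} & $2t-(2\log\log t-\log\log\log t+2-2\log2+o(1))\,t/\log t$\\
\hline
\end{tabular}
\end{center}

We leave the following questions open.
\begin{itemize}
\item Does Theorem~\ref{thm:upper}(b) hold for pastings of graphs with independence number at most $r$, for each fixed $r$?
\item Is $f(t)=(2+o(1))t$?
\item Is $f(t)=g(t)+o(t/\log t)$?
\end{itemize}

\end{document}
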